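\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Pell equations for power sums]{Pell equations and long periods for the square roots of power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an integer linear recurrence with at least two roots, all simple and positive. We prove that for almost all $n$ either the equation $x^2-f(n)y^2=1$ is solved by an identity between recurrences, or its least nontrivial solution exceeds $\exp(n^{1+c})$. In particular, the continued fraction of $\sqrt{2^n+1}$ has period longer than $n^{1/30}$ for almost all odd $n$.
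\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a positive non-square integer $d$ let $\ell(d)$ be the period length of the continued fraction of $\sqrt d$, and let $\eps(d)=x+y\sqrt d$ be the least solution of $x^2-dy^2=1$ in positive integers. In this paper we bound these quantities from below when $d$ runs through the values of a power sum
\begin{equation}\label{eq:f}
f(n)=a_1b_1^n+\dots+a_rb_r^n,\qquad b_1>\dots>b_r>0 .
\end{equation}
We assume throughout that $r\ge2$, that $\prod(z-b_i)\in\Z[z]$, that the $a_i$ are nonzero with $a_1>0$, and that $f(n)\in\Z$ for all $n\ge0$.

When $f$ is a polynomial, Schinzel \cite{Sch1}, \cite{Sch2} determined the set of $n$ on which $\ell(f(n))$ stays bounded. The problem for power sums was raised by Corvaja and Zannier \cite{CZ2}. Bugeaud and Luca \cite{BL} and Scremin \cite{Scr} proved that the period tends to infinity for a wide class of power sums with integer roots, the model case being $2^{2n+1}+1$. Their proofs rest on the Subspace Theorem and provide no rate of growth. Bugeaud and Luca proposed finding a rate valid for almost all $n$.

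Growth like a power of $n$ is known for special sequences built around an explicit element of small norm, such as Shanks' sequence $(2^n+3)^2-8$; see \cite{Yam} and \cite{Pat}. For unrestricted $d$, Diao \cite{Diao} recently proved that $\log\eps(d)\ge(\log d)^{3/2-o(1)}$ on a set of density one. A power sum has only $O(\log X)$ values up to $X$, so all of them could lie in the exceptional set of that theorem.

To state our result, put $\E=\Q(b_1,\dots,b_r)$ and let $\Gamma$ be the multiplicative group generated by $b_1,\dots,b_r$. By a \emph{power sum} we shall mean a finite sum $X(t)=\sum c_\gamma\gamma^t$ with $\gamma\in\Gamma$ and $c_\gamma\in\R$. Its \emph{roots} are the $\gamma$ with $c_\gamma\ne0$, and it is \emph{rational} if $X(\Z)\subset\Q$. Write $n=2m+e$ with $m\ge0$ and $e\in\{0,1\}$. We call $n$ \emph{parametric} if there are rational power sums $X$ and $Y\ne0$, whose roots are algebraic integers, such that
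\[
X(t)^2-f(2t+e)Y(t)^2=1\ \text{ identically},\qquad X(m),Y(m)\in\Z .
\]

\begin{thm}\label{thm:main}
Let $f$ be as in \eqref{eq:f}.

\textup{(i)} The set of parametric integers is ultimately periodic. If $n$ is parametric, then $a_1b_1^n$ is a square in $\E$. If in addition $n\ge1$ and $f(n)$ is a positive non-square, then $\log\eps(f(n))\ll_f n$.

\textup{(ii)} There is $c=c(f)>0$ with the following property. For every $C\ge1$, the number of non-parametric $n\le N$ for which $f(n)$ is a positive non-square and
\[
\log\eps(f(n))\le Cn^{1+c}
\]
is $O_{f,C}(N^{1-c})$. If $\Gamma$ is cyclic, one can take $c=1/30$.
\end{thm}

Shanks' sequence has $\log\eps\asymp n^2$, so the exponent $1+c$ cannot in general be larger than $2$. For the periods we obtain the following.

\begin{thm}\label{thm:period}
\textup{(i)} With $f$ and $c$ as above, only $O_f(N^{1-c})$ non-parametric $n\le N$ have $f(n)$ a positive non-square and $\ell(f(n))\le n^c$.

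\textup{(ii)} For all but $O(N^{29/30})$ odd $n\le N$ we have $\ell(2^n\pm1)>n^{1/30}$. For all but $O(N^{29/30})$ integers $n\le N$ the Fibonacci number $F_n$ has $\ell(F_n)>n^{1/30}$.

\textup{(iii)} Let $a\ge2$ be an integer, and let $G\in\Z[z]$ have positive leading coefficient and at least two terms. There is a constant $C_0$ such that only $O_{G,a}(N^{29/30})$ integers $n\le N$ have $G(a^n)$ a positive non-square and
\[
C_0<\ell(G(a^n))\le n^{1/30}.
\]
\end{thm}

Thus for non-parametric $n$ the rate sought in \cite{BL} can be taken to be a power of $n$. We do not prove such a bound for every large $n$. Nor do we estimate the period for parametric $n$ when $\Gamma$ has higher rank. We have not tried to optimize $c$.

\section{Notation and plan of the paper}\label{sec:notation}

The field $\E$ is totally real and Galois over $\Q$, and its Galois group permutes the $b_i$. The group $\Gamma$ is free abelian, and we denote its rank by $s$. Since $r\ge2$ and $b:=b_1\cdots b_r$ is a positive integer, we have $b_1>1$ and $s\ge1$.

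For a positive integer $M$ put
\[
\Bc_M=\{b_1^{e_1}\cdots b_r^{e_r}:\ e_i\in\Z,\ |e_i|\le M\},\qquad \nu(M)=|\Bc_M| .
\]
The set $\Bc_M$ is Galois stable. Let $V_M$ be the real vector space of power sums with roots in $\Bc_M$, so that $V_MV_{M'}\subset V_{M+M'}$. For $\gamma\in\Bc_M$ and integers $0\le j\le H$,
\begin{equation}\label{eq:entry}
b^{MH}\gamma^j\ \text{ is an algebraic integer with all conjugates at most } e^{O(MH)} .
\end{equation}

We write $v_\pf$ for the valuation at a prime ideal $\pf$ of $\E$. If $\xi\in\E$ is a nonzero algebraic integer whose conjugates have absolute value at most $e^Z$, then taking the norm gives
\begin{equation}\label{eq:val}
0\le v_\pf(\xi)\ll Z .
\end{equation}

We treat the two parities of $n$ separately. We fix the parity, and write $D(t)$ for $f(2t)$ or $f(2t+1)$ accordingly. Thus
\[
D(t)=\sum_{i=1}^r a_i'b_i^{2t}\in V_2,\qquad a_1'>0 .
\]
Implied constants may depend on $f$ and on the number $C$ of Theorem \ref{thm:main}.

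In \S\ref{sec:tools} we quote the results we need and define $c$. In \S\ref{sec:det} we show that if many of the equations $x^2-D(m)y^2=1$ have small solutions, then for many of them $x/y$ is given by one quotient of power sums. In \S\ref{sec:further} we study integer values of such quotients, and the Pell equation in power sums. The theorems are proved in \S\ref{sec:proof}.

\section{The Theorems of Khovanskii and Baker}\label{sec:tools}

We start with a classical fact about real exponential sums.

\begin{lem}\label{lem: zeros}
A nonzero element of $V_M$ has fewer than $\nu(M)$ real zeros.
\end{lem}

\begin{proof}
Divide by one of the exponentials, differentiate, and use Rolle's theorem and induction on the number of terms.
\end{proof}

\begin{lem}\label{lem:rational}
Suppose that $X=\sum c_\gamma\gamma^t\in V_M$ takes rational values at $\nu(M)$ distinct integers. Then $c_\gamma\in\E$ and $\sigma(c_\gamma)=c_{\sigma(\gamma)}$ for all $\sigma\in\mathrm{Gal}(\E/\Q)$. In particular, $X$ is rational and its set of roots is Galois stable.
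\end{lem}

\begin{proof}
By Lemma \ref{lem: zeros} the given values determine the $c_\gamma$ through a nonsingular linear system over $\E$. The power sum $\sum\sigma(c_\gamma)\sigma(\gamma)^t\in V_M$ takes the same values, so it equals $X$.
\end{proof}

\begin{thm}[Khovanskii \cite{Kho}]\label{thm:kho}
Let $S$ be a finite subset of an abelian group. The number of distinct products of $M$ elements of $S$ is a polynomial in $M$ for all large $M$.
\end{thm}

We apply this with $S=\Bc_1$. Since $\Gamma$ has rank $s$, we get for large $M$ and $0\le j\le M/2$
\begin{equation}\label{eq:growth}
\nu(M)\ll M^s,\qquad \nu(M)-\nu(M-j)\ll\frac jM\,\nu(M).
\end{equation}

\begin{thm}[Baker, Feldman; see Theorem 3.1 of \cite{Bak}]\label{thm:baker}
There is $\mu\ge0$, depending only on $b_1,\dots,b_r$, such that $|\log\gamma|\gg M^{-\mu}$ for all $M\ge1$ and all $\gamma\in\Bc_M$ other than $1$.
\end{thm}

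We now define
\begin{equation}\label{eq:c}
g=2s+2\mu+7,\qquad c=\frac1{2gs+g+3}.
\end{equation}
If $\Gamma$ is cyclic, then it is discrete and we take $\mu=0$. This gives $g=9$ and $c=1/30$.

\section{Application of the Determinant Method to the Values of $D$}\label{sec:det}

From now on $N$ is large and $\theta=25CN^c$, so that
\begin{equation}\label{eq:theta}
\theta^{2gs+g+3}\asymp N .
\end{equation}
We call an integer $m\in(N,2N]$ \emph{exceptional} if $D(m)$ is not a square and $\log\eps(D(m))\le\theta N$. For such $m$ we write
\[
\eps_m=\eps(D(m))=x_m+y_m\sqrt{D(m)} .
\]

The next lemma uses the approximate determinant method of Heath-Brown \cite{HB} and Reuss \cite{Reu}. Following Diao \cite{Diao}, we look for a relation which is linear in $x_m,y_m$ and of high degree in the remaining variables. In our setting those variables are the exponentials $\gamma^m$, with $m$ in a short interval.

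\begin{lem}\label{lem:relation}
Let $\Ec$ be a set of at least $N/\theta$ exceptional integers. Then there are integers $K\asymp\theta^2$ and $H\asymp N/\theta^2$, power sums $P,Q\in V_K$, and a set $J\subset\Ec$ contained in an interval of length $H$, such that $|J|\gg H/\theta^2$ and
\[
P(m)\ne0,\qquad \frac{x_m}{y_m}=\frac{Q(m)}{P(m)}\qquad(m\in J).
\]
\end{lem}

\begin{proof}
Write $D(t)=a_1'b_1^{2t}(1+\eta(t))$. There is a constant $\tau>0$ such that, for large $N$ and $N<t\le2N$,
\[
|\eta(t)|\le e^{-\tau N},\qquad \sqrt{D(t)}\ge e^{4\tau N}.
\]
Put $k=\lceil2\theta/\tau\rceil+1$ and
\[
S(t)=\sqrt{a_1'}\;b_1^t\sum_{i=0}^{k-1}\binom{1/2}{i}\eta(t)^i\in V_{2k}.
\]
Since $\sum_{i\ge1}|\binom{1/2}{i}|=1$, we have
\begin{equation}\label{eq:S}
|\sqrt{D(t)}-S(t)|\le2\sqrt{D(t)}\,e^{-k\tau N}\qquad(N<t\le2N).
\end{equation}

Let $K$ be a sufficiently large constant multiple of $k^2$. By \eqref{eq:growth}, the numbers $\nu=\nu(K)$ and $\nu_0=\nu(K-2k)$ then satisfy
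\begin{equation}\label{eq:boundary}
\nu-\nu_0\le\nu/k .
\end{equation}
Let $H=\lfloor\delta N/K\rfloor$, where the small constant $\delta>0$ is chosen below. Cover $(N,2N]$ by $O(N/H)$ intervals of length $H$ with integer endpoints, and cover $(0,\theta N]$ by $O(\theta)$ intervals of length $\tau N$. The pigeonhole principle gives an integer $m_0$, a number $R\in[0,\theta N]$ and a set $J\subset\Ec\cap[m_0,m_0+H]$ with $|J|\gg H/\theta^2$ such that
\[
R<\log\eps_m\le R+\tau N\qquad(m\in J).
\]
By \eqref{eq:growth} and \eqref{eq:theta} we have $\nu=o(|J|)$.

Note that $2R+\tau N\le k\tau N$, and that $x_m-y_m\sqrt{D(m)}=\eps_m^{-1}$ and $2y_m\sqrt{D(m)}\le\eps_m$. Together with \eqref{eq:S} this gives, for $m\in J$,
\begin{equation}\label{eq:sizes}
x_m\le e^{R+\tau N},\qquad y_m\le e^{R-3\tau N},\qquad |x_m-y_mS(m)|\le2e^{-R}.
\end{equation}

Form the matrix whose rows are indexed by $m\in J$ and whose $2\nu$ columns are
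\[
x_mb^{KH}\gamma^{m-m_0},\qquad y_mb^{KH}\gamma^{m-m_0}\qquad(\gamma\in\Bc_K).
\]
Let $\Delta$ be one of its minors of order $2\nu$. By \eqref{eq:entry} it is an algebraic integer. The Galois group permutes the columns, so $\Delta^2\in\Z$.

If $\gamma\in\Bc_{K-2k}$, then $S(t)\gamma^{t-m_0}\in V_K$. In the $x$-column belonging to such a $\gamma$ we may therefore replace $x_m$ by $x_m-y_mS(m)$. This subtracts a real combination of the $y$-columns and does not change $\Delta$. After doing so in these $\nu_0$ columns, we obtain from \eqref{eq:entry} and \eqref{eq:sizes}
\[
|\Delta|\le(2\nu)!\,2^\nu e^{O(\nu KH)}e^{\Omega},
\]
where, by \eqref{eq:boundary},
\begin{align*}
\Omega&=\nu(R-3\tau N)-\nu_0R+(\nu-\nu_0)(R+\tau N)\\
&=-3\tau\nu N+(\nu-\nu_0)(2R+\tau N)\le-2\tau\nu N .
\end{align*}
Now $KH\le\delta N$ and $\log(2\nu)!=o(\nu N)$. If $\delta$ is small enough, we get $|\Delta|<1$, and hence $\Delta=0$.

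The columns are thus linearly dependent. This means that there are $P,Q\in V_K$, not both zero, with $x_mP(m)=y_mQ(m)$ on $J$. If $P$ were zero, then $Q$ would vanish on $J$, contrary to Lemma \ref{lem: zeros}. So $P\ne0$, and it remains to delete from $J$ the fewer than $\nu$ zeros of $P$.
\end{proof}

\section{Further Results on Power Sums}\label{sec:further}

A quotient of power sums which is integral for all large integers is itself a power sum; this is a case of the Hadamard quotient theorem \cite{vdP}. We need a version for the finite set $J$, with no assumption on the coefficients. As in Pisot's treatment of the case of a dominant root, and in the work of Corvaja and Zannier \cite{CZ1}, we expand the quotient in a geometric series.

\begin{lem}\label{lem:quotient}
Let $H$ and $J$ be as in Lemma \ref{lem:relation}, let $M\asymp\theta^2$, and let $B\in V_M$ be nonzero. There are positive integers $M'\ll\theta^g$ and $H'\ll\theta^{gs+2}$, and a set $W\subset J$ contained in an interval of length $H'$, with $|W|>\nu(2M'+2)$ and the following property.

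If $A\in V_M$, and $A(m)/B(m)$ is an integer of absolute value at most $e^{2\theta N}$ for every $m\in W$, then $A/B$ agrees on $W$ with a rational power sum in $V_{M'}$.
\end{lem}

\begin{proof}
Write $B(t)=\sum c_\gamma\gamma^t$, summed over the roots of $B$, and consider the lines $t\mapsto\log|c_\gamma|+t\log\gamma$. Their upper envelope has fewer than $\nu(M)\ll\theta^{2s}$ corners. By Theorem \ref{thm:baker}, any two slopes differ by $\gg\theta^{-2\mu}$.

Put $\Lambda=\delta_1N\theta^{-2s-4}$, and discard the points of $J$ within distance $\Lambda$ of a corner. We have $\Lambda\ge1$ by \eqref{eq:theta}, and $|J|\gg N\theta^{-4}$. Hence at least half of $J$ remains if the constant $\delta_1>0$ is small.

At a remaining point $m$, one line is highest on all of $[m-\Lambda,m+\Lambda]$. At $m$ it therefore exceeds every other line by $\gg\Lambda\theta^{-2\mu}\gg N\theta^{3-g}$. Let $B_0$ be the corresponding term of $B$, and put $Z=1-B/B_0\in V_{2M}$. Since $N\theta^{3-g}\ge N^{1/2}$, there is a constant $\delta_2>0$ such that
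\begin{equation}\label{eq:Z}
|Z(m)|\le\exp(-\delta_2N\theta^{3-g}).
\end{equation}

Set
\[
L=\lceil3\theta^{g-2}/\delta_2\rceil,\qquad M'=2ML,\qquad H'=\lceil C_1\theta^{gs+2}\rceil,
\]
where $C_1$ is a large constant. Cut the interval containing $J$ at the corners, and then into pieces of length at most $H'$. The number of pieces is $O(H/H'+\theta^{2s})=O(H/H')$ by \eqref{eq:theta}. Some piece contains a set $W$ of $\gg H'/\theta^2$ remaining points. As $\nu(2M'+2)\ll\theta^{gs}$, we can choose $C_1$ so that $|W|>\nu(2M'+2)$. The term $B_0$ is the same at all points of $W$. Writing $\nu'=\nu(M')$, we also have
\begin{equation}\label{eq:cost}
\nu'M'H'\ll\theta^{2gs+g+2}\ll N/\theta .
\end{equation}

Now let $A$ be as in the statement, and put $T_m=A(m)/B(m)$. The power sum
\[
A^*=\frac A{B_0}\,(1+Z+\dots+Z^{L-1})
\]
lies in $V_{M'}$. By \eqref{eq:Z}, for $m\in W$,
\[
|T_m-A^*(m)|=|T_m|\,|Z(m)|^L\le e^{2\theta N-3\theta N}=e^{-\theta N}.
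\]

Let $m_1=\min W$. Form the matrix with rows indexed by $m\in W$, whose first $\nu'$ columns are $b^{M'H'}\gamma^{m-m_1}$ for $\gamma\in\Bc_{M'}$, and whose last column is $T_m$. As before, the square of any minor $\Delta$ of order $\nu'+1$ is an integer. Replacing the last column by $T_m-A^*(m)$ does not change $\Delta$. So \eqref{eq:entry} and \eqref{eq:cost} give
\[
|\Delta|\le(\nu'+1)!\,e^{O(\nu'M'H')}e^{-\theta N}<1,
\]
and $\Delta=0$. The first $\nu'$ columns are independent by Lemma \ref{lem: zeros}, so the last one is a combination of them. The resulting element of $V_{M'}$ is rational by Lemma \ref{lem:rational}.
\end{proof}

Next let $U$ be the set of pairs $u=(X,Y)$ of rational power sums satisfying $X^2-DY^2=1$. It is a group under multiplication of the expressions $X+Y\sqrt D$. Let $U_0$ be the subgroup in which all roots of $X$ and $Y$ are algebraic integers.

If $Y\ne0$, then the largest and smallest roots of $DY^2$ are different, because $r\ge2$. Hence
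\begin{equation}\label{eq:constant}
X\ \text{ is constant only for }\ u=\pm1 .
\end{equation}

For real $t$ of large absolute value put $u(t)=X(t)+Y(t)\sqrt{D(t)}$, with a fixed continuous choice of the square root on each half-line. Then $u(t)+u(t)^{-1}=2X(t)$. By continuity the limits
\[
\lambda_\pm(u)=\lim_{t\to\pm\infty}|u(t)|^{1/t}
\]
exist. Indeed, $\lambda_+(u)=1$ if $X$ is bounded as $t\to+\infty$. Otherwise $\lambda_+(u)=\gamma^{\pm1}$, where $\gamma>1$ is the largest root of $X$. The smallest root plays the same role for $\lambda_-$. Both maps $\lambda_\pm:U\to\Gamma$ are homomorphisms.

\begin{lem}\label{lem:coeff}
If $(X,Y)\in U$ and $X\in V_M$, then every nonzero coefficient $\xi$ of $X$ or $Y$ satisfies $v_\pf(\xi)\le O(M)$, uniformly in $\pf$.
\end{lem}

\begin{proof}
If $\lambda_+(u)=\lambda_-(u)=1$, then $X$ is bounded on $\R$, hence constant. By \eqref{eq:constant}, the map $(\lambda_+,\lambda_-)$ embeds $U/\{\pm1\}$ in the free abelian group $\Gamma^2$. Fix $u_1,\dots,u_h\in U$ representing a basis of $U/\{\pm1\}$.

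If $X\in V_M$, then $\lambda_\pm(u)\in\Bc_M$. Therefore $u=\pm\prod u_i^{j_i}$ with $|j_i|\ll M$. Expanding the product, we find a positive integer $q\le e^{O(M)}$ such that $q\xi$ is an algebraic integer with all conjugates at most $e^{O(M)}$ in absolute value. Now apply \eqref{eq:val}.
\end{proof}

\begin{lem}\label{lem:parametric}
Let $\mathcal P$ be the set of $m\ge0$ such that $X(m),Y(m)\in\Z$ for some $(X,Y)\in U_0$ with $Y\ne0$. Then $\mathcal P$ is ultimately periodic. If it is nonempty, a single such pair $(X_*,Y_*)$ takes integer values at all $m\in\mathcal P$.
\end{lem}

\begin{proof}
Let $u=(X,Y)\in U_0$ with $u\ne\pm1$. By \eqref{eq:constant}, $X$ has a root other than $1$. This root is a totally positive algebraic integer, so one of its conjugates exceeds $1$. By Lemma \ref{lem:rational}, the largest root $\gamma$ of $X$ then exceeds $1$, and all conjugates of $\gamma$ lie in $(0,\gamma]$.

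Only finitely many integers of $\E$ with this property lie below any given bound. So $\lambda_+$ embeds $U_0/\{\pm1\}$ as a discrete subgroup of the positive reals. We may assume that $U_0\ne\{\pm1\}$, and then $U_0=\{\pm u_0^j: j\in\Z\}$ for some $u_0=(X_0,Y_0)$.

Fix $m\ge0$, and put
\[
T=2X_0(m)\in\Q,\qquad \mathbf A=\begin{pmatrix}T&-1\\1&0\end{pmatrix}.
\]
If $u_0^j=(X_j,Y_j)$ with $j\ge1$, then $2X_j(m)$ is the trace of $\mathbf A^j$, and $Y_j(m)$ is $Y_0(m)$ times its lower left entry. The trace is a monic integer polynomial in $T$. Thus $m\in\mathcal P$ implies $T\in\Z$.

Conversely, the roots of $X_0$ and $Y_0$ are integral, so there is a positive integer $q$ with $qX_0(m),qY_0(m)\in\Z$ for all $m\ge0$. Let $j$ be the order of $\mathrm{SL}_2(\Z/2q\Z)$. If $T\in\Z$, then $\mathbf A^j$ is congruent to the identity modulo $2q$, so $X_j(m)$ and $Y_j(m)$ are integers.

We may therefore take $(X_*,Y_*)=(X_j,Y_j)$, and
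\[
\mathcal P=\{m\ge0:\ 2X_0(m)\in\Z\}.
\]
This set is ultimately periodic, since the integers $qX_0(m)$ satisfy a monic linear recurrence over $\Z$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:period}}\label{sec:proof}

For the parity fixed in \S\ref{sec:notation}, an integer $n$ is parametric exactly when $m=\lfloor n/2\rfloor$ belongs to $\mathcal P$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (i). Lemma \ref{lem:parametric} gives the periodicity. For large $m\in\mathcal P$ we have $Y_*(m)\ne0$, so if $D(m)$ is not a square, then
\[
\eps(D(m))\le|X_*(m)|+|Y_*(m)|\sqrt{D(m)}\le e^{O(m)} .
\]
The largest root of $X_*$ exceeds $1$. Comparing leading terms in $X_*^2-1=DY_*^2$ shows that $a_1'$ is a square in $\E$. Hence so is $a_1b_1^n=a_1'b_1^{2m}$.

We turn to (ii). If $N<m\le2N$, then $n\le5N$, and so $Cn^{1+c}\le\theta N$. Summing over dyadic intervals and over both parities, it is enough to show that for large $N$ fewer than $N/\theta$ exceptional integers lie outside $\mathcal P$. Suppose, on the contrary, that the set $\Ec$ of these integers has at least $N/\theta$ elements.

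Take $K,H,J,P,Q$ from Lemma \ref{lem:relation}, and put $M=2K+2$ and $B=Q^2-DP^2\in V_M$. For $m\in J$ we have $B(m)=P(m)^2/y_m^2\ne0$, and
\[
\frac{(Q^2+DP^2)(m)}{B(m)}=x_m^2+D(m)y_m^2,\qquad
\frac{2P(m)Q(m)}{B(m)}=2x_my_m .
\]
These are positive integers not exceeding $\eps_m^2\le e^{2\theta N}$. Apply Lemma \ref{lem:quotient} to both numerators. We get a set $W\subset J$ and rational power sums $X,Y\in V_{M'}$, taking positive integer values on $W$, such that
\[
\eps_m^2=X(m)+Y(m)\sqrt{D(m)}\qquad(m\in W).
\]
The power sum $X^2-DY^2-1\in V_{2M'+2}$ vanishes on $W$. By Lemma \ref{lem: zeros} it vanishes identically. Thus $(X,Y)\in U$ and $Y\ne0$.

We claim that $(X,Y)\in U_0$. Write $X=\sum c_\gamma\gamma^t$ and $m_1=\min W$, and choose $\nu'=\nu(M')$ points of $W$. At these points,
\[
\sum_{\gamma\in\Bc_{M'}}\bigl(c_\gamma\gamma^{m_1}\bigr)\,b^{M'H'}\gamma^{m-m_1}=b^{M'H'}X(m)\in\Z .
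\]
Regard this as a linear system for the numbers $c_\gamma\gamma^{m_1}$. Its determinant is nonzero by Lemma \ref{lem: zeros}. By \eqref{eq:entry}, the determinant is an algebraic integer with conjugates at most $e^{O(\nu'M'H')}$ in absolute value. Cramer's rule, \eqref{eq:val} and \eqref{eq:cost} now give
\begin{equation}\label{eq:lower}
v_\pf(c_\gamma\gamma^{m_1})\ge-O(N/\theta)
\end{equation}
for every root $\gamma$ of $X$ and every $\pf$.

If some root had $v_\pf(\gamma)<0$, then Lemma \ref{lem:coeff} and $m_1>N$ would give
\[
v_\pf(c_\gamma\gamma^{m_1})\le O(M')-N\le-N/2,
\]
contradicting \eqref{eq:lower}. So all roots of $X$ are algebraic integers. The same argument applies to $Y$, and the claim follows.

Consequently $W\subset\mathcal P$. This is impossible, because $W$ is a nonempty subset of $\Ec$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
The complete quotients of $\sqrt d$ are less than $2\sqrt d$. Their product over one period is the least solution of $x^2-dy^2=\pm1$. Hence
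\[
\log\eps(d)\le\ell(d)\log(4d).
\]
Since $\log(4f(n))\ll n$, part (i) follows from Theorem \ref{thm:main}(ii) with a large $C$.

For $f(n)=2^n\pm1$ we have $\E=\Q$, and $\Gamma$ is generated by $2$. No odd $n$ is parametric, since $2^n$ is then not a square. Moreover $2^n\pm1$ is not a square for $n>3$.

For the Fibonacci numbers take $f(m)=F_{2m+j}$ with $j\in\{0,1\}$. The roots are $\phi^{\pm2}$, where $\phi=(1+\sqrt5)/2$, so $\Gamma$ is cyclic and $\E=\Q(\sqrt5)$. The leading term $\phi^{2m+j}/\sqrt5$ has norm $\pm1/5$, so no $m$ is parametric. By Cohn \cite{Cohn}, $F_n$ is not a square for $n>12$. Part (ii) now follows as part (i) did, with $c=1/30$.

Finally, let $f(n)=G(a^n)$. Here $\Gamma$ is again cyclic, so part (i) covers the non-parametric $n$. The roots of $X_*$ and $Y_*$ are nonnegative powers of $a$. Thus $X_*(m)/Y_*(m)$ is the value of a fixed rational function over $\Q$ at the integer $a^m$. The values of such a function at integers have continued fractions of bounded length (see \cite{Sch1}).

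On the other hand, let $m\in\mathcal P$ be large with $D(m)$ not a square. Then $|X_*(m)/Y_*(m)|$ comes from a nontrivial solution of the Pell equation. It is therefore a convergent of $\sqrt{D(m)}$ of index at least $\ell(D(m))-1$. So $\ell(D(m))$ is bounded on $\mathcal P$, which proves (iii).
\end{proof}

\end{document}
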